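\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
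\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Geometric Criterion for Slow Energy Propagation]
{A Geometric Criterion for Arbitrarily Slow Energy Propagation in Scattering Convolution Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"uhr and Getter proved that energy decay in wavelet scattering networks can be arbitrarily slow, whereas filters of bounded bandwidth are known to give exponential decay, uniformly on $L^2(\R^d)$. We prove a necessary and sufficient condition that separates these two regimes for all Parseval filter banks adapted to a symmetric covering of frequency space by convex cells. To the covering we attach a number, its height. Finite height gives uniform exponential decay, and infinite height gives arbitrarily slow decay for generic signals. No dilation structure is assumed, and the smoothness and the phases of the filters play no role. For cells of bounded eccentricity, decay is uniformly exponential if and only if the bandwidths are bounded. For elongated cells, it can be uniformly exponential although their volumes tend to infinity. Examples show that none of our four structural hypotheses can be removed.
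\end{abstract}

\maketitle

\noindent\textbf{\small Keywords:} {\small Scattering transform; energy propagation; filter banks; frequency coverings; Riesz products; Hales--Jewett theorem}

\noindent\textbf{\small 2020 Mathematics Subject Classification:} {\small 42C15; 68T07; 42A55; 05D10}

\section{Introduction}

\subsection{Motivation and related work}

Mallat's scattering transform \cite{Mal} is a convolutional network with prescribed filters and the modulus as non-linearity. Each layer releases part of the energy of the input $f$ through a low-pass filter and hands on the rest. The energy $W_N(f)$ that is left after $N$ layers measures the error made by truncating the network at that depth. Getter \cite{Get26} recently proved that $W_N(f)\to0$ for every Parseval filter bank whose low-pass multiplier is nonzero at the origin. Rates for inputs of Sobolev type are given in \cite{Wal,WGB,FG,Get26}.

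For general inputs in $L^2(\R^d)$, two opposite regimes are known. Czaja and Li \cite{CL} proved uniform exponential decay for filters of bounded bandwidth; see also \cite[Corollary 4.2]{FG}. The most general version we know of, \cite[Theorem III.4]{Get25}, requires that fixed neighborhoods of the Fourier supports have uniformly bounded measure. On the other side, F\"uhr and Getter \cite[Theorems 2.2 and 2.7]{FG} proved that decay can be arbitrarily slow if suitable dilates of the filter bank are nested, as they are for wavelets. There is also a specially designed bank with subexponential decay for a Schwartz input \cite[Theorem 1.6]{Get26}.

Many filter banks have neither bounded bandwidth nor an exact dilation structure. Examples are the wave packet systems \cite{BV} of curvelet or wave atom type, whose scattering transforms are studied in \cite{GT}. This leads to the question:

\medskip
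\textit{Which filter banks have arbitrarily slow energy decay?}

\subsection{Contributions}

Our main result, Theorem \ref{thm:main}, is a necessary and sufficient condition. For bandlimited filters it reads as follows. Suppose that the Fourier transform of each filter $\phi$ is supported in a compact convex set $Q_\phi$, and that the cells $\pm Q_\phi$ form a locally finite covering in which every cell meets a bounded number of others. Call $(\lambda_1,\ldots,\lambda_n)$ a \emph{chain} if, for every $k\le n$, the set
\[\lambda_k+\{0,\pm\lambda_1\}+\cdots+\{0,\pm\lambda_{k-1}\}\]
lies in a single cell that does not contain the origin.
\begin{itemize}
\item If the lengths of the chains are bounded, then $W_N(f)\le C\alpha^N\norm{f}_2^2$ for some $\alpha<1$ and all $f\in L^2(\R^d)$.
\item Otherwise, for every positive nonincreasing null-sequence $(E_N)$, some $f\in L^2(\R^d)$ satisfies $W_N(f)\ge E_N$ for all $N$. Moreover, the signals with $W_N(f)\in\mathcal O(E_N)$ form a meagre set.
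\end{itemize}

For cells of bounded eccentricity, bounded bandwidth is therefore necessary as well as sufficient for uniform exponential decay. An arbitrarily sparse symmetric sequence of cells, widening arbitrarily slowly, already causes the phenomenon found in \cite{FG} for wavelets. For elongated cells, the theorem gives exponential decay beyond the range of \cite{CL,FG,Get25}.

The slow half rests on Theorem \ref{thm:flat}, which holds for arbitrary filter banks and covers all those of \cite[Theorem 2.7]{FG}. In dimension one we also settle the case of non-symmetric coverings (Theorem \ref{thm:line}). Finally, Proposition \ref{prop:sharp} shows that none of the four structural hypotheses of Theorem \ref{thm:main} can be dropped. It also shows that no criterion involving only the moduli of the Fourier multipliers can be valid for all filter banks.

\subsection{Structure of the paper}

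Section \ref{sec:slow} constructs slowly propagating signals from Riesz products, and uses Ramsey theory to dispense with any regularity of the filters. Section \ref{sec:rates} proves the matching upper bound and the main theorem. Section \ref{sec:app} contains applications and counterexamples.

\subsection{Notation}

We write $\mathcal Ff(\xi)=\wh f(\xi)=\int f(x)e^{-2\pi i\ip{x,\xi}}\,dx$ and $\tau_xf=f(\cdot-x)$. The Euclidean ball with center $\nu$ and radius $R$ is $B_R(\nu)$. The torus $\T^n=\R^n/\Z^n$ carries its Haar probability measure. An \emph{ellipsoid} is the image of the closed unit ball under an invertible linear map. For $\lambda=(\lambda_1,\ldots,\lambda_n)\in(\R^d)^n$, $A\subseteq\R$, and $1\le k\le n$, we set
\[R_k(\lambda;A):=\lambda_k+A\lambda_1+\cdots+A\lambda_{k-1}.\]
The sets $R_k(\lambda):=R_k(\lambda;\{-1,0,1\})$ are the \emph{rows} of $\lambda$.

\subsection{A brief review of the scattering transform}

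A \emph{filter bank} is a countable family $\F=\{\chi\}\cup\Psi$ in $L^1(\R^d)\cap L^2(\R^d)$, with repetitions allowed, such that $\wh\chi(0)\ne0$ and
\begin{equation}\label{eq:LP}
|\wh\chi(\xi)|^2+\sum_{\psi\in\Psi}|\wh\psi(\xi)|^2=1\quad\text{for a.e. }\xi\in\R^d.
\end{equation}
Put $m(\xi):=(\wh\psi(\xi))_{\psi\in\Psi}\in\ell^2(\Psi)$. Since each $\wh\psi$ is continuous, $\norm{m(\xi)}\le1$ for every $\xi$.

Let $U[\psi]f:=|f*\psi|$, and let $U[p]:=U[\psi_N]\cdots U[\psi_1]$ for a path $p=(\psi_1,\ldots,\psi_N)$. The empty path acts as the identity. The energy remainder, the extracted energy, and the worst-case remainder are
\[W_N(f):=\sum_{p\in\Psi^N}\norm{U[p]f}_2^2,\qquad X_N(f):=\norm f_2^2-W_N(f),\qquad w_N:=\sup_{\norm f_2=1}W_N(f).\]
By \eqref{eq:LP}, the map $f\mapsto(U[p]f)_{p\in\Psi^N}$ is nonexpansive, and it commutes with translations. Hence $W_N$ is continuous and translation invariant. It is homogeneous of degree two and nonincreasing in $N$, and
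\begin{equation}\label{eq:rec}
X_{N+1}(f)=\norm{f*\chi}_2^2+\sum_{\psi\in\Psi}X_N(|f*\psi|).
\end{equation}
We have $W_{N+n}(f)=\sum_{p\in\Psi^N}W_n(U[p]f)$, and $U[p]f\ge0$ when $N\ge1$. Therefore
\begin{equation}\label{eq:iterate}
X_n(u)\ge c\norm u_2^2\ \text{ for all }u\ge0\quad\Longrightarrow\quad w_N\le(1-c)^{\lfloor(N-1)/n\rfloor}\ \text{ for all }N\in\N.
\end{equation}

\begin{definition}
A filter bank is \textbf{fast} if $w_N\le C\alpha^N$ for some $C>0$, some $\alpha\in(0,1)$, and all $N$. It is \textbf{slow} if the following hold for every nonincreasing null-sequence $E\in\R_{>0}^\N$:
\begin{enumerate}
\item[a)] For all $g\in L^2(\R^d)$ and $\delta>0$ there is $f\in L^2(\R^d)$ with $\norm{f-g}_2^2\le(1+\delta)E_1$ and $W_N(f)\ge E_N$ for all $N\in\N$.
\item[b)] The set $Y_E:=\{f\in L^2(\R^d)\mid W_N(f)\in\mathcal O(E_N)\}$ is meagre.
\end{enumerate}
\end{definition}

\section{Slow Scattering Propagation}\label{sec:slow}

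In this section the filter bank is arbitrary. The idea behind our construction is visible in the Riesz products $P_k(x)=\prod_{j\le k}(1+\cos2\pi\ip{\lambda_j,x})$, which satisfy
\[P_n(x)=1+\frac12\sum_{k=1}^n\big(e^{2\pi i\ip{\lambda_k,x}}+e^{-2\pi i\ip{\lambda_k,x}}\big)P_{k-1}(x).\]
The $2n$ nonconstant terms have their spectra in the sets $\pm R_k(\lambda)$. If a filter is constant on one of these sets and does not see the rest of the spectrum, then filtering followed by the modulus returns a multiple of $P_{k-1}$. The network thus turns Riesz products into shorter Riesz products, and it needs many layers to use up a long one.

We first reduce the problem to one depth at a time. The next lemma is a variant of \cite[Theorem 2.2 and Proposition 2.3]{FG} in which the building blocks are separated in space instead of frequency.

\begin{lemma}\label{lem:glue}
If $w_N=1$ for all $N\in\N$, then $\F$ is slow.
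\end{lemma}

\begin{proof}
Let $f,u\in L^2(\R^d)$. As $|x|\to\infty$, we have $\ip{f,\tau_xu}\to0$, and $|f+\tau_xu|-|f|-\tau_x|u|\to0$ in $L^2$. Both facts are clear for compact supports and follow in general by density. By induction along the path, $U[p](f+\tau_xu)-U[p]f-\tau_xU[p]u\to0$. Fatou's lemma gives
\begin{equation}\label{eq:superadd}
\liminf_{|x|\to\infty}W_N(f+\tau_xu)\ge W_N(f)+W_N(u).
\end{equation}

Since $w_k=1$, we can choose $u_k\in L^2(\R^d)$, $k\in\N$, with
\[W_k(u_k)>E_k-E_{k+1}\quad\text{and}\quad\eta:=(1+\delta)E_1-\sum_k\norm{u_k}_2^2>0.\]
Put $f_0:=g$ and $f_k:=f_{k-1}+\tau_{x_k}u_k$. By \eqref{eq:superadd} and the monotonicity of $W_N$ in $N$, we can choose the $x_k$ successively so that
\[W_N(f_k)>E_N-E_{k+1}\quad(1\le N\le k),\qquad\sum_{j<k}|\ip{\tau_{x_j}u_j,\tau_{x_k}u_k}|\le2^{-k-1}\eta.\]
The second condition shows that $f_k$ converges to some $f$ with $\norm{f-g}_2^2\le(1+\delta)E_1$. The first gives $W_N(f)\ge E_N$. This proves a).

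The set $Y_E$ is the union over $j\in\N$ of the closed sets $\{f\mid W_N(f)\le jE_N\text{ for all }N\}$. Applying a) to the sequences $(\eps\sqrt{E_N})_N$ with small $\eps>0$ shows that these sets have empty interior.
\end{proof}

It is convenient to compute on a torus. A \emph{symbol} is a map $\sigma$ from $\Z^n$ to the closed unit ball of $\ell^2(\Psi)$. Let $T_\psi^\sigma$ be the operator on $L^2(\T^n)$ that multiplies $\wh F(l)$ by $\sigma(l)_\psi$. Using $T^\sigma_\psi$ in place of convolution with $\psi$ defines $U^\sigma[p]$ and $W_N^\sigma$. Again, $F\mapsto(U^\sigma[p]F)_{p\in\Psi^N}$ is nonexpansive and commutes with translations. Every $\lambda\in(\R^d)^n$ induces the symbol
\[m_\lambda(l):=m(l_1\lambda_1+\cdots+l_n\lambda_n).\]
The following lemma rests on Calder\'on's transference argument \cite{Cal}. Its tail estimate uses the contraction of translation differences, as in \cite{Get26}.

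\begin{lemma}\label{lem:transfer}
Let $\lambda\in(\R^d)^n$, $q,N\in\N$, and $\eps\ge0$. Let $\sigma$ be a symbol with $\sigma(0)=0$ and $\norm{\sigma(l)}=1$ for $l\ne0$. Assume that $\norm{m_\lambda(l)-\sigma(l)}\le\eps$ for all nonzero $l\in\Z^n\cap[-q,q]^n$. For $F\in C(\T^n)$ with $\norm F_2=1$, set
\[\rho_i(l):=\sum_{p\in\Psi^i}|\mathcal F(U^\sigma[p]F)(l)|^2,\qquad\Delta^2:=\max_{0\le i<N}\sum_{l\notin[-q,q]^n}\rho_i(l).\]
Then
\begin{equation}\label{eq:transfer}
\sqrt{w_N}\ge\sqrt{W_N^\sigma(F)}-N\Big(\eps+2\Delta+\sqrt{1-W_N^\sigma(F)}\Big).
\end{equation}
Moreover, $\Delta^2\le q^{-2}\sum_l|l|^2|\wh F(l)|^2$.
\end{lemma}

\begin{proof}
\textit{Step 1:} We show that $W_N^{m_\lambda}(F)\le w_N$. Let $\iota(x):=(\ip{\lambda_j,x})_{j\le n}\in\T^n$. For continuous $G$ we have
\[T_\psi^{m_\lambda}G(\theta)=\int_{\R^d}G(\theta-\iota(y))\psi(y)\,dy,\]
and this function is again continuous. Let $g_R$ be the $L^2$-normalized indicator function of $B_R(0)$, and put $J_RG(\theta,x):=G(\theta+\iota(x))g_R(x)$. The map $J_R$ is an isometry into $L^2(\T^n\times\R^d)$ and commutes with the modulus. With convolution acting on $x$, Minkowski's inequality and dominated convergence give
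\[\norm{(J_RG)*\psi-J_RT_\psi^{m_\lambda}G}_2\le\norm G_2\int_{\R^d}\norm{\tau_yg_R-g_R}_2|\psi(y)|\,dy\xrightarrow{R\to\infty}0.\]
By induction, $U[p]J_RF-J_RU^{m_\lambda}[p]F\to0$ for every path $p$. Fatou's lemma yields
\[W_N^{m_\lambda}(F)\le\liminf_{R\to\infty}\int_{\T^n}W_N(J_RF(\theta,\cdot))\,d\theta\le w_N.\]

\textit{Step 2:} Let $D_i$ be the distance between $(U^{m_\lambda}[p]F)_{p\in\Psi^i}$ and $(U^\sigma[p]F)_{p\in\Psi^i}$. Then $D_0=0$, and non-expansiveness gives, for $i<N$,
\[D_{i+1}\le D_i+\Big(\sum_l\norm{m_\lambda(l)-\sigma(l)}^2\rho_i(l)\Big)^{1/2}\le D_i+\eps+2\Delta+\sqrt{\rho_i(0)}.\]
Here $\rho_i(0)=W_i^\sigma(F)-W_{i+1}^\sigma(F)\le1-W_N^\sigma(F)$. Together with Step 1, this proves \eqref{eq:transfer}.

\textit{Step 3:} Applying non-expansiveness to $F$ and its translate by $t$ in the $j$th variable, we obtain
\[\sum_l\sin^2(\pi tl_j)\rho_i(l)\le\sum_l\sin^2(\pi tl_j)|\wh F(l)|^2.\]
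Divide by $\pi^2t^2$, let $t\to0$ using Fatou's lemma, and sum over $j$. This gives $\sum_l|l|^2\rho_i(l)\le\sum_l|l|^2|\wh F(l)|^2$, which implies the bound on $\Delta$.
\end{proof}

\begin{definition}
A tuple $\lambda\in(\R^d)^n$ is \textbf{$(q,\eps)$-flat} if there are unit vectors $v_{k,a}\in\ell^2(\Psi)$, indexed by $1\le k\le n$ and integers $0<|a|\le q$, such that
\[\Big\lVert m\Big(a\lambda_k+\sum_{j<k}l_j\lambda_j\Big)-v_{k,a}\Big\rVert\le\eps\quad\text{for all }l_1,\ldots,l_{k-1}\in\Z\cap[-q,q].\]
\end{definition}

\begin{theorem}\label{thm:flat}
A filter bank is slow if it satisfies one of the following conditions:
\begin{enumerate}
\item[(F1)] For all $n\in\N$ and $\eps>0$ there is a $(1,\eps)$-flat $n$-tuple whose $2n$ vectors $v_{k,\pm1}$ have pairwise disjoint supports in $\Psi$.
\item[(F2)] For all $n,q\in\N$ and $\eps>0$ there is a $(q,\eps)$-flat $n$-tuple.
\end{enumerate}
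\end{theorem}

\begin{proof}
Fix $N\in\N$. By Lemma \ref{lem:glue}, it suffices to prove $w_N=1$. Given a $(q,\eps)$-flat $n$-tuple, choose arbitrary unit vectors $v_{k,a}$ for $|a|>q$. Set $\sigma(0):=0$ and $\sigma(l):=v_{k,l_k}$, where $k$ is the last index with $l_k\ne0$. Then Lemma \ref{lem:transfer} applies to $\sigma$.

\textit{Suppose that (F1) holds.} For $0\le k\le n$, let $P_k(\theta):=\prod_{j\le k}\sqrt{2/3}\,(1+\cos2\pi\theta_j)$. Then $\norm{P_k}_2=1$ and
\[P_k=\sqrt{2/3}\,P_{k-1}+6^{-1/2}e^{2\pi i\theta_k}P_{k-1}+6^{-1/2}e^{-2\pi i\theta_k}P_{k-1}.\]
If $\psi\in\supp v_{k,a}$ with $a=\pm1$, then disjointness of the supports gives
\[T_\psi^\sigma P_{k-1}=0\quad\text{and}\quad|T_\psi^\sigma P_k|=6^{-1/2}|(v_{k,a})_\psi|\,P_{k-1}.\]
For all other $\psi$ we have $T_\psi^\sigma P_k=\sqrt{2/3}\,T_\psi^\sigma P_{k-1}$. Hence every $U^\sigma[p]P_n$ is a multiple of some $P_k$, so that $\Delta=0$ for $F=P_n$. Moreover, for $i,k\ge1$,
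\[W_i^\sigma(P_k)=\tfrac23W_i^\sigma(P_{k-1})+\tfrac13W_{i-1}^\sigma(P_{k-1}),\]
while $W_0^\sigma(P_k)=1$ for $k\ge0$ and $W_i^\sigma(P_0)=0$ for $i\ge1$. Thus $W_N^\sigma(P_n)$ is the probability that a binomial variable with parameters $n$ and $1/3$ is at least $N$. Letting $n\to\infty$ and $\eps\to0$ in \eqref{eq:transfer} gives $w_N=1$.

\textit{Suppose that (F2) holds.} One filter may now mix several rows, so we follow conditional norms instead of the signals themselves. Take $n=N$ and $\delta>0$. Let $\kappa\ge0$ be a multiple of a Fej\'er kernel on $\T$ with $\norm\kappa_2=1$ and $\norm\kappa_1\le\delta$. This time, put $P_k(\theta):=\prod_{j\le k}\kappa(\theta_j)$.

Let $\E_k$ denote integration over $\theta_{k+1},\ldots,\theta_N$. For an $\ell^2$-valued function $G$ on $\T^N$ with pointwise norm $|G|$, define $S_kG:=(\E_k|G|^2)^{1/2}$. Then $S_k$ satisfies the triangle inequality pointwise, and
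\begin{equation}\label{eq:cond}
\norm{S_kG}_2=\norm G_2,\qquad S_{k-1}S_kG=S_{k-1}G,\qquad|\E_{k-1}G|\le\E_{k-1}S_kG.
\end{equation}
Let $TG:=(T_\psi^\sigma G)_{\psi\in\Psi}$, where $T_\psi^\sigma$ acts componentwise. Expand $G$ in a Fourier series in $\theta_{k+1},\ldots,\theta_N$. On each term of nonzero frequency, $T$ acts by tensoring with a constant unit vector. By Parseval's identity, $S_kTG=S_kG$ whenever $\E_kG=0$. Applying this to $G-\E_kG$ and using $\norm T\le1$, we find for every $G$ that
\begin{equation}\label{eq:condiso}
\norm{S_kTG-S_kG}_2\le2\norm{\E_kG}_2.
\end{equation}

Set $G_i:=(U^\sigma[p]P_N)_{p\in\Psi^i}$ and $e_i:=\norm{S_{N-i}G_i-P_{N-i}}_2$, so that $e_0=0$. Let $k=N-i\ge1$. Since $S_{k-1}P_k=P_{k-1}$ and $\norm{\E_{k-1}P_k}_2\le\delta$, \eqref{eq:cond} gives
\[\norm{S_{k-1}G_i-P_{k-1}}_2\le e_i\quad\text{and}\quad\norm{\E_{k-1}G_i}_2\le e_i+\delta.\]
As $|G_{i+1}|=|TG_i|$, we conclude from \eqref{eq:condiso} that $e_{i+1}\le3e_i+2\delta$. Hence $e_N\le3^N\delta$. Since $P_0=1$, this means
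\[\sqrt{W_N^\sigma(P_N)}=S_0G_N\ge1-3^N\delta.\]
This bound does not depend on the vectors $v_{k,a}$. In \eqref{eq:transfer}, we first let $q\to\infty$ and $\eps\to0$, so that $\Delta\to0$. Letting $\delta\to0$ then gives $w_N=1$.
\end{proof}

\begin{remark}
Condition (F2) holds in the setting of \cite[Theorem 2.7]{FG}. There, the matrices $A_j$ satisfy $\lVert A_j^{-1}\rVert\to0$, and the families $\Psi_j$ with Fourier transforms $\wh\psi(A_j^T\,\cdot)$, $\psi\in\Psi$, increase with $j$. By \eqref{eq:LP} and the Riemann--Lebesgue lemma, their union $\Psi_\infty$ satisfies $\sum_{\psi\in\Psi_\infty}|\wh\psi|^2=1$ almost everywhere. Choose $\xi$ and a finite set $\Phi\subseteq\Psi_\infty$ with $\sum_{\psi\in\Phi}|\wh\psi(a\xi)|^2>1-\eps^2$ for all integers $0<|a|\le q$. After relabeling the coordinates,
\[m(aA_j^T\xi+\eta)=\big(\wh\psi(a\xi+A_j^{-T}\eta)\big)_{\psi\in\Psi_j}.\]
For large $j$ we have $\Phi\subseteq\Psi_j$, and $A_j^{-T}\eta\to0$ for each $\eta$. By continuity of the finitely many $\wh\psi$ with $\psi\in\Phi$, any $(q,3\eps)$-flat tuple, including the empty one, remains so when we append $A_j^T\xi$ with $j$ large.
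\end{remark}

A general filter need not be nearly constant on a given row, however wide its passband is. We overcome this with the Hales--Jewett theorem \cite{HJ} in its standard multidimensional form. It states that, for a finite alphabet $\Sigma$ and $r,s\in\N$, there is $H\in\N$ with the following property. For every $r$-coloring of $\Sigma^H$ there are disjoint nonempty sets $I_1,\ldots,I_s\subseteq\{1,\ldots,H\}$ and $z\in\Sigma^H$ such that all words that are constant on each $I_i$ and agree with $z$ elsewhere have the same color. The iteration below is familiar from the theory of Deuber's $(m,p,c)$-sets \cite{Deu}.

\begin{lemma}\label{lem:ramsey}
Let $n,r\in\N$, let $A\subset\R$ be finite with $0,1\in A$, and let $A^{(n)}$ be the set of products of $n$ elements of $A$. There is $n^*\in\N$ with the following property. If $\mu\in(\R^d)^{n^*}$ and each set $R_k(\mu;A^{(n)})$ is given an $r$-coloring, then there are $\lambda\in(\R^d)^n$ and $k_1<\cdots<k_n$ such that $R_i(\lambda;A)$ is a monochromatic subset of $R_{k_i}(\mu;A^{(n)})$ for every $i$.
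\end{lemma}

\begin{proof}
We use induction on $n$, and prove in addition that $\sum_iA\lambda_i\subseteq\sum_jA^{(n)}\mu_j$. For $n=1$, take $n^*=1$ and $\lambda_1=\mu_1$.

Suppose that the length $s$ works for $n$, and let $H$ belong to $\Sigma=A^{(n)}$, $r$, and $s$. We show that $H+1$ works for $n+1$. Note that $\Sigma\subseteq A^{(n+1)}$, so we may give each word $z\in\Sigma^H$ the color of $\mu_{H+1}+\sum_jz_j\mu_j$. Take $z$ and $I_1,\ldots,I_s$ from the Hales--Jewett theorem, ordered so that $\max I_1<\cdots<\max I_s$. Put
\[\mu_i':=\sum_{j\in I_i}\mu_j,\qquad\lambda_{n+1}:=\mu_{H+1}+\sum_{j\le H,\ j\notin I_1\cup\cdots\cup I_s}z_j\mu_j.\]
Then $\lambda_{n+1}+\sum_i\Sigma\mu_i'$ is a monochromatic subset of $R_{H+1}(\mu;\Sigma)$.

Since the $I_i$ are disjoint and $0,1\in\Sigma$, the set $R_i(\mu';\Sigma)$ is contained in $R_{\max I_i}(\mu;\Sigma)$ and inherits its coloring. The induction hypothesis, applied to $\mu'$, yields $\lambda_1,\ldots,\lambda_n$ with the required property and with $\sum_{i\le n}A\lambda_i\subseteq\sum_i\Sigma\mu_i'$. This inclusion shows that $R_{n+1}(\lambda;A)$ is monochromatic as well. Finally, $\lambda_{n+1}$ and the $\mu_i'$ involve disjoint sets of indices, so $A\lambda_{n+1}+\sum_i\Sigma\mu'_i\subseteq\sum_jA^{(n+1)}\mu_j$.
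\end{proof}

We say that $\Phi\subseteq\F$ \textbf{$\eps$-serves} a subset of $\R^d$ if $\sum_{\phi\in\Phi}|\wh\phi|^2\ge1-\eps^2$ at every point of that set.

\begin{lemma}\label{lem:flatten}
Let $n,q,M\in\N$, $\eps\in(0,1)$, and $L:=q^n$. There is $n^*\in\N$ with the following property. Let $\mu\in(\R^d)^{n^*}$, and assume that for all $k$ and all integers $0<|a|\le q$, the set $a\cdot R_k(\mu;[-L,L])$ is $\eps$-served by some $\Phi_{k,a}\subseteq\Psi$ with at most $M$ elements. Then there are $k_1<\cdots<k_n$ and a $(q,3\eps)$-flat $n$-tuple $\lambda$ with
\[\lambda_i\in R_{k_i}(\mu;[-L,L])\quad\text{and}\quad\supp v_{i,a}\subseteq\Phi_{k_i,a}.\]
\end{lemma}

\begin{proof}
Let $A:=\{l/a\mid l,a\in\Z\cap[-q,q],\ a\ne0\}$, so that $A^{(n)}\subseteq[-L,L]$. Partition the closed unit ball of $\C^M$ into finitely many parts of diameter at most $\eps$. Color $\xi\in R_k(\mu;A^{(n)})$ by recording, for each $a$, the part that contains $(\wh\psi(a\xi))_{\psi\in\Phi_{k,a}}$, padded with zeros if necessary. The number of colors depends only on $q$, $M$, and $\eps$.

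Take $n^*$, $\lambda$, and the $k_i$ from Lemma \ref{lem:ramsey}. Let $v_{i,a}$ be the normalized restriction of $m(a\lambda_i)$ to $\Phi_{k_i,a}$. Every point $\zeta=a\lambda_i+\sum_{j<i}l_j\lambda_j$ with integers $|l_j|\le q$ belongs to $a\cdot R_i(\lambda;A)$. We pass from $m(\zeta)$ to $v_{i,a}$ by restricting to $\Phi_{k_i,a}$, replacing $\zeta$ by $a\lambda_i$, and normalizing. Each of these three steps moves the vector by at most $\eps$.
\end{proof}

\begin{corollary}\label{cor:balls}
Suppose that for every $\eps>0$ there is $M\in\N$ with the following property: for each $R>0$, every ball of radius $R$ sufficiently far from the origin is $\eps$-served by at most $M$ filters from $\Psi$. Then $\F$ is slow.
\end{corollary}

\begin{proof}
The set $a\cdot R_k(\mu;[-L,L])$ lies within distance $qL\sum_{j<k}|\mu_j|$ of $a\mu_k$. If we choose $\mu_1,\mu_2,\ldots$ successively large enough, Lemma \ref{lem:flatten} applies and gives (F2).
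\end{proof}

\section{Convergence Rates for Scattering Propagation}\label{sec:rates}

We now describe a class of filter banks for which the mechanism of Section \ref{sec:slow} is the only obstruction to exponential decay.

\begin{assumption}\label{ass}
Let $\Q$ be a locally finite covering of $\R^d$ by compact sets, called cells. We assume the following.
\begin{enumerate}
\item[(A1)] \emph{Convexity.} Every cell is convex.
\item[(A2)] \emph{Bounded multiplicity.} For every $\eps>0$ there are $M\in\N$ and sets $\F_Q\subseteq\F$, $Q\in\Q$, such that $\F_Q$ $\eps$-serves $Q$, each $\F_Q$ has at most $M$ elements, and each filter belongs to $\F_Q$ for at most $M$ cells $Q$.
\item[(A3)] \emph{Asymptotic analyticity.} $\sum_{\psi\in\Psi}|\wh\psi(\xi)\wh\psi(-\xi)|\to0$ as $|\xi|\to\infty$.
\item[(A4)] \emph{Symmetry.} If $Q$ is a cell, then so is $-Q$.
\end{enumerate}
\end{assumption}

The filters need not be bandlimited, but the bandlimited case is the model to keep in mind.

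\begin{example}\label{ex:band}
Let $\supp\wh\phi\subseteq Q_\phi$ for $\phi\in\F$, with $Q_\phi$ compact and convex. Suppose that the family $\Q=(\pm Q_\phi)_{\phi\in\F}$ is locally finite and admissible in the sense of \cite{FeG}, that is, each member meets at most $M$ members. Then Assumption \ref{ass} holds. Indeed, \eqref{eq:LP} holds everywhere by continuity, so we can take $\F_Q:=\{\phi\mid Q_\phi\cap Q\ne\emptyset\}$ for every $\eps$. If $\wh\psi(\xi)\wh\psi(-\xi)\ne0$, then $0\in Q_\psi$ by convexity. This happens for only finitely many $\psi$, which proves (A3).
\end{example}

\begin{definition}
A tuple $\lambda\in(\R^d)^n$ is a \textbf{chain} of length $n$ if each of its rows $R_k(\lambda)$ is contained in a cell that does not contain the origin. The \textbf{height} $h(\Q)$ is the supremum of the lengths of all chains.
\end{definition}

Large parallelepipeds play a related role in the theory of thin sets, where they are an obstruction to the $\Lambda(p)$ property \cite{FP,Har}. In a chain, the generators of each parallelepiped are the centers of the preceding ones.

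For the upper bound we need to know that the modulus moves energy towards the origin. The next lemma combines Mallat's positivity argument \cite[Lemma 2.7]{Mal} with the covering argument of \cite{CL,Get25}. What matters for us is that the constant does not depend on the ellipsoid.

\begin{lemma}\label{lem:pos}
For every ellipsoid $K$ and all $\nu\in\R^d$, $L\ge1$, and $g\in L^2(\R^d)$,
\[\int_{\nu+LK}|\wh g|^2\le(10L)^d\int_K|\mathcal F(|g|)|^2.\]
Consequently, for every $R>0$ there is a constant $C_R$, depending only on $R$ and $\chi$, such that
\begin{equation}\label{eq:low}
\int_{B_R(\nu)}|\wh g|^2\le C_R\norm{|g|*\chi}_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $K':=K/2$ and $\varphi:=\vol(K')^{-1}\mathbf 1_{K'}*\mathbf 1_{K'}$. Then $0\le\varphi\le\mathbf 1_K$, and $\varphi=\wh\kappa$ for a nonnegative $\kappa\in L^1(\R^d)$. For $\xi\in K'$, the set $K'\cap(\xi+K')$ contains $(\xi+K')/2$, so $\varphi(\xi)\ge2^{-d}$. Hence, for every $\zeta\in\R^d$,
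\[2^{-d}\int_{\zeta+K'}|\wh g|^2\le\big\langle g*(e^{2\pi i\ip{\zeta,\cdot}}\kappa),g\big\rangle\le\big\langle|g|*\kappa,|g|\big\rangle\le\int_K|\mathcal F(|g|)|^2.\]
The usual packing argument covers $\nu+LK$ by at most $(4L+1)^d$ translates of $K'$. This proves the first claim. For the second, let $K$ be a ball on which $|\wh\chi|$ is bounded away from zero.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item[a)] If $h:=h(\Q)<\infty$, then $\F$ is fast. More precisely, there is $c\in(0,1)$ such that, for all $f\in L^2(\R^d)$ and $N\in\N$,
\[W_N(f)\le\big(1-c^{h+1}\big)^{\lfloor(N-1)/(h+1)\rfloor}\norm f_2^2.\]
\item[b)] If $h(\Q)=\infty$, then $\F$ is slow.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Take $M$ and the sets $\F_Q$ from (A2) for $\eps^2=1/2$. Let $\Q_0$ be the finite family of cells with $0\in Q$ or $\chi\in\F_Q$. By \eqref{eq:low}, there is $C_0$ such that
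\begin{equation}\label{eq:central}
\int_{\bigcup\Q_0}|\wh u|^2\le C_0\norm{u*\chi}_2^2\quad\text{for all }u\ge0.
\end{equation}
Put $c^{-1}:=\max\{C_0,2M(10d)^d\}$.

If $K$ is an ellipsoid or $K=\R^d$, let $h_K$ be the maximal length of a chain $\lambda$ with $\sum_j\{0,\pm\lambda_j\}\subseteq K$, where the empty chain has length zero. We prove by induction on $n\ge0$ that
\begin{equation}\label{eq:claim}
c^{n+1}\int_K|\wh u|^2\le X_{n+1}(u)\quad\text{whenever }u\ge0\text{ and }h_K\le n.
\end{equation}
For $K=\R^d$ and $n=h$, this and \eqref{eq:iterate} give a).

Let $\Q_K$ be the family of cells $Q\notin\Q_0$ with $\vol(K\cap Q)>0$. For such a cell, $K\cap Q$ is a convex body. By John's theorem \cite{Joh}, there are a point $\nu_Q$ and an ellipsoid $K_Q$ with
\[\nu_Q+K_Q\subseteq K\cap Q\subseteq\nu_Q+dK_Q.\]
Since $K$ is symmetric and convex, it also contains $-\nu_Q+K_Q$ and $K_Q$. Appending $\nu_Q$ to a chain counted by $h_{K_Q}$ therefore gives a chain counted by $h_K$, whose last row lies in $Q$. Hence $h_{K_Q}\le h_K-1$.

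For $n=0$, this forces $\Q_K=\emptyset$, and \eqref{eq:claim} follows from \eqref{eq:central}. Let $n\ge1$ and $Q\in\Q_K$. We apply (A2), Lemma \ref{lem:pos}, and the induction hypothesis in turn:
\begin{align*}
\int_{K\cap Q}|\wh u|^2&\le2\sum_{\psi\in\F_Q}\int_{K\cap Q}|\mathcal F(u*\psi)|^2\le2(10d)^d\sum_{\psi\in\F_Q}\int_{K_Q}|\mathcal F(|u*\psi|)|^2\\
&\le2(10d)^dc^{-n}\sum_{\psi\in\F_Q}X_n(|u*\psi|).
\end{align*}
When we sum over $Q\in\Q_K$, each $\psi$ occurs at most $M$ times. Adding \eqref{eq:central} and using \eqref{eq:rec}, we obtain
\[\int_K|\wh u|^2\le C_0\norm{u*\chi}_2^2+c^{-n-1}\sum_{\psi\in\Psi}X_n(|u*\psi|)\le c^{-n-1}X_{n+1}(u).\]

b) We begin with three observations about chains. First, deleting entries from a chain only shrinks the remaining rows, and so leaves a chain. Second, by (A1), a cell that contains $R_k(\lambda)$ also contains $R_k(\lambda;[-1,1])$. Third, for a fixed cell $Q$ with $0\notin Q$, the number of rows of a chain that lie in $Q$ is bounded in terms of $Q$. Indeed, if $R_k(\lambda)\subseteq Q$ for all $k\in J\ne\emptyset$, then $Q$ contains these $\lambda_k$ as well as their sum. For a linear functional $\ell$ that is positive on $Q$, this gives $\#J\le\max_Q\ell/\min_Q\ell$.

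For $\eps\in(0,1/7)$, take $M$ and the sets $\F_Q$ from (A2). Call $Q$ \emph{exceptional} if $\chi\in\F_Q\cup\F_{-Q}$, or if the sum in (A3) exceeds $\eps^2$ somewhere on $Q$. There are only finitely many exceptional cells. We distinguish two cases, which do not depend on $\eps$.

\textit{Case 1: There is $b\in\N$ such that no cell avoiding the origin contains more than $b$ rows of any chain.} We verify (F1). Take a long chain $\mu$ with corresponding cells $Q_k$. By the third observation, we can assume that no $Q_k$ is exceptional, at the cost of a bounded number of entries. Say that two indices \emph{conflict} if their sets $\F_{Q_k}\cup\F_{-Q_k}$ intersect. Each index conflicts with at most $4M^2b$ others. A greedy selection thus gives arbitrarily long chains without exceptional cells or conflicts.

Given $n$, apply Lemma \ref{lem:flatten} with $q=1$ and $\Phi_{k,\pm1}=\F_{\pm Q_k}$. We obtain a $(1,3\eps)$-flat $n$-tuple $\lambda$ for which vectors $v_{i,\pm1}$ with different $i$ have disjoint supports. It remains to separate $v_{i,1}$ from $v_{i,-1}$. The point $\lambda_i$ lies in a cell that is not exceptional. Taking moduli and minima coordinatewise, we get
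\[\norm{\min\{|v_{i,1}|,|v_{i,-1}|\}}\le6\eps+\Big(\sum_{\psi\in\Psi}|\wh\psi(\lambda_i)\wh\psi(-\lambda_i)|\Big)^{1/2}\le7\eps.\]
In each coordinate, set the smaller of the two entries to zero, breaking ties arbitrarily, and then renormalize. Each vector moves by at most $14\eps$. So $\lambda$ is $(1,17\eps)$-flat with pairwise disjoint supports, and (F1) holds.

\textit{Case 2: There is no such $b$.} Then there are arbitrarily long chains $\lambda$ all of whose rows lie in one cell $Q$ avoiding the origin, where $Q$ depends on $\lambda$. By the third observation, $Q$ is not exceptional once $\lambda$ is long enough. We verify (F2). Given $n$ and $q$, take $L$ and $n^*$ from Lemma \ref{lem:flatten}, and put
\[t:=qL,\qquad I_k:=\{(k-1)t+1,\ldots,kt\},\qquad\mu_k:=\frac1t\sum_{j\in I_k}\lambda_j\quad(k\le n^*).\]
Let $1\le a\le q$. Then $a\mu_k$ is the average of the sums $\sum_{j\in J}\lambda_j$ over all $a$-element subsets $J\subseteq I_k$. Moreover,
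\[a\sum_{i<k}[-L,L]\mu_i\subseteq\sum_{j\le(k-1)t}[-1,1]\lambda_j.\]
Thus every point of $a\cdot R_k(\mu;[-L,L])$ is an average of points from the sets $R_{\max J}(\lambda;[-1,1])\subseteq Q$, and so it lies in $Q$. Lemma \ref{lem:flatten} applies with $\Phi_{k,\pm a}=\F_{\pm Q}$ and gives (F2).

In both cases, $\F$ is slow by Theorem \ref{thm:flat}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Scattering with filters of unbounded bandwidth}

Our first application is a converse to the bounded bandwidth theorems of \cite{CL,FG}.

\begin{corollary}\label{cor:iso}
Suppose that Assumption \ref{ass} holds. If the cells contain arbitrarily large balls, or arbitrarily long segments of one fixed line through the origin, then $\F$ is slow. If there is $\gamma>0$ such that every cell $Q$ contains a ball of radius $\gamma\diam Q$, then
\[\F\text{ is fast}\iff\sup_{Q\in\Q}\diam Q<\infty,\]
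and $\F$ is slow otherwise.
\end{corollary}

\begin{proof}
Only finitely many cells contain the origin. We can therefore build chains of any length by taking $\lambda_k$ to be the center of a sufficiently large ball, or the midpoint of a sufficiently long segment.

Conversely, the cells avoiding the origin have distance at least some $r>0$ from it. For a chain of length $n$, averaging over signs gives a choice with $|\sum_{j<n}\pm\lambda_j|^2\ge(n-1)r^2$. The last row then has diameter at least $2r\sqrt{n-1}$. Hence bounded diameters imply finite height.
\end{proof}

Consider, for instance, a bank with one filter supported in each tile of a wave packet covering \cite{BV}. The tiles at distance about $2^j$ from the origin have radial length about $2^{\alpha j}$ and width about $2^{\beta j}$, where $0\le\beta\le\alpha\le1$. If $\beta>0$, a ball of fixed radius far from the origin meets a bounded number of tiles, and the bound does not depend on the radius. So the bank is slow by Corollary \ref{cor:balls}. This covers the curvelet and wave atom geometries, and the same argument applies to real filters supported in pairs of opposite tiles.

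For elongated cells, size alone does not decide the matter.

\begin{example}
Cover $\R^2$ by $[-1,1]^2$, the vertical rectangles $\pm([j,j+1]\times[-j-1,j+1])$, $j\in\N$, and the horizontal rectangles obtained by swapping the coordinates. Enlarge each cell by adding $[-\frac1{10},\frac1{10}]^2$. Normalized smooth bump functions on the enlarged cells form a bank as in Example \ref{ex:band}.

Suppose that two rows $j<k$ of a chain lie in vertical cells. The first coordinate of $\lambda_j$ then has modulus at least $\frac9{10}$. This is impossible, because $\lambda_k\pm\lambda_j$ lie in a cell of width $\frac65$. The same holds for horizontal cells, so $h(\Q)\le2$. Hence the bank is fast. Yet the diameters of its cells grow linearly with the frequency, as for wavelets, and their areas tend to infinity.
\end{example}

\subsection{Scattering on the real line}

In dimension one, we do not need symmetry.

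\begin{theorem}\label{thm:line}
Let $d=1$, and assume (A1)--(A3). Put $L:=\sup_{Q,Q'\in\Q}\vol(Q\cap(-Q'))$. Then $\F$ is fast if $L<\infty$, and slow if $L=\infty$.
\end{theorem}

\begin{proof}
Suppose that $L=\infty$. Fix $\eps\in(0,1/7)$ and the corresponding sets $\F_Q$. Choose cells $Q_k,Q_k'$ successively, and let $\mu_k$ be the midpoint of $Q_k\cap(-Q_k')$. If this interval is long enough, it contains $R_k(\mu;[-1,1])$, and both cells lie outside any prescribed finite family. We can thus arrange that the sets $\F_{Q_k}\cup\F_{Q_k'}$ are pairwise disjoint subsets of $\Psi$, and that the sum in (A3) is at most $\eps^2$ on every $Q_k$. The second paragraph of Case 1 in the proof of Theorem \ref{thm:main}, with $Q_k'$ in place of $-Q_k$, now gives (F1).

Suppose that $L<\infty$. Let $Z_Q$ be the set of points of $Q$ within distance $L$ of an endpoint of $Q$. Every $\xi$ lies in some interval $Q\cap(-Q')$, whose right endpoint is an endpoint of $Q$ or of $-Q'$. Hence $\xi\in Z_Q$ or $-\xi\in Z_{Q'}$. Let $u\ge0$, so that $|\wh u|$ is even. In the notation of the proof of Theorem \ref{thm:main}a),
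\[\norm u_2^2\le2C_0\norm{u*\chi}_2^2+4\sum_{Q\notin\Q_0}\sum_{\psi\in\F_Q}\int_{Z_Q}|\mathcal F(u*\psi)|^2.\]
Each $Z_Q$ is covered by two intervals of length $L$. By \eqref{eq:low} and \eqref{eq:rec}, the right-hand side is at most a constant times $X_2(u)$. We conclude with \eqref{eq:iterate}.
\end{proof}

\subsection{Scattering beyond our assumptions}

One might hope that the criterion of Theorem \ref{thm:main} holds for every filter bank. It does not, even on the real line.

\begin{proposition}\label{prop:sharp}
For each of (A1)--(A4), there are a bank of bandlimited Schwartz filters on $\R$ and a covering that satisfy the other three conditions, but not the conclusion of Theorem \ref{thm:main}. Moreover, there are a fast bank and a slow bank with the same low-pass filter and the same moduli $(|\wh\psi|)_{\psi\in\Psi}$.
\end{proposition}

\begin{proof}
Let $I:=[-\frac23,\frac23]$. Fix an even smooth function $\beta\ge0$, supported in $I$, with $\sum_{k\in\Z}\beta(\cdot-k)^2=1$. A partition of $\Z\setminus\{0\}$ into finite blocks $B$ defines a bank by
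\[\wh\chi:=\beta,\qquad\wh{\psi_B}:=\Big(\sum_{k\in B}\beta(\cdot-k)^2\Big)^{1/2}.\]
These functions are smooth: they are constant near each integer, and between consecutive integers they equal $0$, $1$, or a translate of $\beta$. Unless stated otherwise, the cells are $I$ and the sets $B+I$. Below, $c$ and $C$ denote positive constants that may change from one occurrence to the next.

\textit{Without (A4).} Use dyadic blocks on the positive integers and singletons on the negative integers. The height is infinite, but the bank is fast by Theorem \ref{thm:line}.

\textit{Without (A3).} Let $a_j:=2^{j^2}$ and $B_j:=\{k\in\Z\mid a_j-j\le|k|\le a_j+j\}$ for $j\ge2$. Let all other blocks be singletons, and count the two components of $B_j+I$ as separate cells. Then (A1), (A2), and (A4) hold, and the height is infinite. We show that the bank is fast. Outside $\Omega:=\bigcup_j(B_j+I)$, only $\chi$ and the singleton filters are active. So \eqref{eq:low} gives
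\begin{equation}\label{eq:outside}
\int_{\R\setminus\Omega}|\wh v|^2\le CX_2(v)\quad\text{for all }v\in L^2(\R).
\end{equation}

Let $u\ge0$. The function $g:=u*\psi_{B_j}$ is real, so $g=\re G$, where $\wh G=2\wh g\,\mathbf 1_{(0,\infty)}$ and $\norm G_2^2=2\norm g_2^2$. For $t\in[0,1]$, we have $\norm{G(\cdot+t/a_j)-e^{2\pi it}G}_2\le2\pi(j+1)a_j^{-1}\norm G_2$. As $j\to\infty$, the functions
\[V_j|g|:=\int_0^1|g(\cdot+t/a_j)|e^{-4\pi it}\,dt\quad\text{and}\quad\int_0^1|\re(e^{2\pi it}G)|e^{-4\pi it}\,dt\]
therefore differ by $o(1)\norm g_2$ in $L^2$, uniformly in $u$. By the Fourier series of $|\cos|$, the second function has modulus $\frac2{3\pi}|G|$.

The operator $V_j$ is the Fourier multiplier with symbol $\int_0^1e^{2\pi it(\xi/a_j-2)}\,dt$. This symbol is bounded by one. It tends to zero uniformly on $\Omega$, since there $\xi/a_j$ is either large or close to $0$ or $\pm1$. For large $j$, we conclude that $\int_{\R\setminus\Omega}|\mathcal F(|g|)|^2\ge c\norm g_2^2$. By \eqref{eq:outside}, this gives
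\[\norm{u*\psi}_2^2\le CX_2(|u*\psi|)\]
for $\psi=\psi_{B_j}$. The same estimate holds for all remaining filters by \eqref{eq:low}. Summing and using \eqref{eq:rec}, we get $\norm u_2^2\le CX_3(u)$, and \eqref{eq:iterate} applies.

\textit{Without (A2).} Start from the symmetric dyadic partition, whose bank is slow by Theorem \ref{thm:main}. Let $\gamma$ be a smooth real function, supported in $(-\frac12,\frac12)$, with $\gamma=\pi$ on $[-\frac14,\frac14]$. For each $\psi$, choose finite sets $J_0\subset\Z$ and $J_1\subset\frac12+\Z$ of equal size such that the intervals $k+[-\frac14,\frac14]$, $k\in J_0\cup J_1$, cover $\supp\wh\psi$. Let $K$ be the number of pairs $(s,J)$ with $s\in\{0,1\}$ and $J\subseteq J_s$. Replace $\psi$ by the $K$ filters $K^{-1/2}\psi_J$, where
\[\wh{\psi_J}:=\wh\psi\cdot\exp\Big(i\sum_{k\in J}\gamma(\cdot-k)\Big).\]
Keep the covering, so that (A1), (A3), and (A4) still hold. If we use $K$ translates of $K^{-1/2}\psi$ instead, we obtain a bank with the same moduli whose remainders $W_N$ are the original ones, and which is therefore slow. It remains to show that the bank formed from the $\psi_J$ is fast.

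Let $g:=f*\psi$ and $\wh{g_k}:=(e^{i\gamma(\cdot-k)}-1)\wh g$, so that $f*\psi_J=g+\sum_{k\in J}g_k$. Let $\E$ denote the average over $J\subseteq J_s$. Comparing $J$ with its complement and applying Khintchine's inequality, we find that, pointwise,
\[\E|f*\psi_J|\ge\tfrac12\,\E\Big|\sum_{k\in J}g_k-\sum_{k\in J_s\setminus J}g_k\Big|\ge c\Big(\sum_{k\in J_s}|g_k|^2\Big)^{1/2}.\]
Let $\kappa\ge0$ be the Fej\'er kernel on $\R$ with $\wh\kappa(\xi)=(1-3|\xi|)_+\le\wh\chi(\xi)$. We use Jensen's inequality, then Minkowski's inequality, and then \eqref{eq:low} with $\kappa$ in place of $\chi$:
\[\E\norm{|f*\psi_J|*\chi}_2^2\ge\norm{(\E|f*\psi_J|)*\kappa}_2^2\ge c\sum_{k\in J_s}\norm{|g_k|*\kappa}_2^2\ge c\sum_{k\in J_s}\norm{g_k}_2^2.\]
The constants do not depend on $\psi$, and $\sum_{k\in J_0\cup J_1}\norm{g_k}_2^2\ge4\norm g_2^2$. Averaging over $s$ and summing over $\psi$ gives $X_2(f)\ge c\norm f_2^2$ for the new bank, which is therefore fast.

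\textit{Without (A1).} For each $n\in\N$, put $\lambda_j:=b_n(5n)^j$ for $1\le j\le n$, where the integers $b_n\ge10n$ grow so quickly that the blocks below are disjoint for different $n$. If $0\ne l\in\Z^n\cap[-4n,4n]^n$, then $\sum_jl_j\lambda_j$ is a nonzero multiple of $b_n$ and has the sign of the last nonzero entry of $l$.

For $l\ne0$ and $t\in\Z$, let $[l]_t$ be the class of vectors obtained from $l$ by changing signs of entries with index greater than $|t|$, the last nonzero entry being kept fixed. As blocks, take the sets
\[\Big\{t+\sum_jl_j'\lambda_j\ \Big|\ l'\in[l]_t\Big\},\qquad0\ne l\in\Z^n\cap[-n,n]^n,\quad|t|\le n,\quad n\in\N,\]
and singletons for all remaining nonzero integers. If $B$ is a block, then $-B$ is a block, $B$ lies on one side of the origin, and each of $B\pm1$ meets at most two blocks. So (A2)--(A4) hold.

The vectors in a class have equal Euclidean length, so a class contains no nontrivial three-term progression. If $\xi$ and $\xi\pm\eta$ lie in $B+I$, the corresponding points of $B$ have a second difference of modulus at most $8/3<b_n$. They therefore coincide, and $|\eta|\le2/3$. All entries of a chain have modulus at least $1/3$, so $h(\Q)\le3$.

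Nevertheless, the bank is slow. Fix $n$. Assign distinct filters to the classes $[l]_0$ in $\Z^n\setminus\{0\}$, giving each class inside $[-n,n]^n$ the filter of its block. Let $\sigma(l)$ be the corresponding standard basis vector, and let $\sigma(0)=0$. Lemma \ref{lem:transfer} applies with $q=n$ and $\eps=0$.

Say that a function on $\T^n$ has \emph{type $s$} if it is a multiple of a product of $s$ factors $|\cos2\pi k_j\theta_j|$, $k_j\in\N$, in distinct variables. Its Fourier coefficients are invariant under sign changes. Hence the filter of $[l]_0$, followed by the modulus, maps it to a function of type $\#\supp l-1$. Under its normalized energy distribution on $\Z^n$, the number $\#\supp l$ is a binomial variable $Z_s$ with parameters $s$ and $1-8/\pi^2$. By induction, $W_N^\sigma$ takes the same value $\omega_N(s)$ at all unit vectors of type $s$, where
\[\omega_0(s)=1,\qquad\omega_{N+1}(s)=\sum_{k=1}^s\mathbb P(Z_s=k)\,\omega_N(k-1).\]
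A second induction on $N$ shows that $\omega_N(s)\to1$ as $s\to\infty$. For $F(\theta):=\prod_{j\le n}\sqrt2\,|\cos2\pi\theta_j|$ we have $\sum_l|l|^2|\wh F(l)|^2=n$, and hence $\Delta^2\le1/n$. Letting $n\to\infty$ in \eqref{eq:transfer} gives $w_N=1$, and Lemma \ref{lem:glue} finishes the proof.
\end{proof}

\section{Concluding remarks}

Under Assumption \ref{ass}, the covering alone decides whether a fixed depth suffices for all square-integrable signals. Changing the profiles or the phases of the filters cannot turn a slow bank into a fast one as long as that assumption is kept. The theorem also decides when the series $\sum_NW_N(f)^{1/2}$ in Mallat's deformation estimate \cite[Theorem 2.12]{Mal} converges for every $f\in L^2(\R^d)$. It does so if the height is finite, and it diverges outside a meagre set otherwise.

Two limitations remain. We have not classified all filter banks: apart from Theorem \ref{thm:line}, we have only sufficient conditions outside Assumption \ref{ass}. By Proposition \ref{prop:sharp}, a criterion for all banks would have to involve the phases. In addition, the Hales--Jewett theorem gives no useful bound on the frequencies needed to keep a signal in the network for $N$ layers. When the filters are constant on the rows of a chain and separate them as in (F1), no Ramsey argument is needed, and the binomial law in the proof of Theorem \ref{thm:flat} shows that a chain of length $n$ holds most of the energy for about $n/3$ layers.

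\end{document}
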